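\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Idl}{\mathrm{Idl}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}

\begin{document}

\title{Every locale generates a free Escard\'{o}-Simpson convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the category of locales, every object $X$ generates a free iterative midpoint
algebra. This algebra is cancellative, and so is also the free convex body over $X$.
When $X$ is a continuous dcpo it is the probabilistic powerdomain of total mass~$1$.
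In particular the localic simplices are free on their vertices, as conjectured by
Vickers, who proved the case of the interval.
\end{abstract}

\section{Introduction}

A \emph{midpoint algebra} has a single binary operation $m$, and it is \emph{iterative}
when infinite expressions $m(a_1,m(a_2,\ldots))$ have uniquely determined values.
Escard\'{o} and Simpson~\cite{ES01} introduced these notions in order to characterize
the closed real interval by a universal property. Vickers~\cite{Vickers} showed that in
the category $\Loc$ of locales the interval is the free iterative midpoint algebra over
two points, and ended by conjecturing a generalization to simplices.

Our purpose is to replace the two points by an arbitrary locale. We prove the following.
\begin{enumerate}
\item Over every locale $X$ there is a free iterative midpoint algebra $\Free X$.
  It is cancellative, and $X$ embeds in it (Theorem~\ref{thm:main}).
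\item If $X$ is a continuous dcpo then $\Free X$ is a locale of probability valuations
  on $X$ (Theorem~\ref{thm:dcpo}, Corollary~\ref{cor:powerdomain}).
  If $X$ consists of $n+1$ discrete points then $\Free X$ is the $n$-simplex
  (Corollary~\ref{cor:simplex}). The case $n=1$ is Vickers' theorem.
\item Probability measures are not the answer in general. For compact Hausdorff $X$,
  the locale $\Free X$ is compact only if $X$ is finite
  (Proposition~\ref{prop:noncompact}).
\end{enumerate}
Theorem~\ref{thm:dcpo} and the result on simplices are topos-valid, and they hold with
parameters. For an arbitrary $X$ we use the axiom of choice.

In the category of \emph{sets} the free algebras are known. Escard\'{o} and
Simpson~\cite[Section~4]{ES25} relate iterative midpoint sets to superconvex sets and
obtain the simplices, and Rischel~\cite[Section~4]{Rischel} shows that the free algebra
over any set consists of the countably supported distributions. In $\Loc$ we know of no
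earlier result beyond two generators. The probabilistic powerdomain of Jones and
Plotkin~\cite{JP} has other universal properties, for instance among continuous
dcpos~\cite{Jones,KP}, and Heckmann~\cite{Heck96} describes free weakly locally convex
cones by valuations. In those results real scalars belong to the signature and the target
is restricted. Here the target is any locale with an iterative midpoint operation.
The expectation that free convex bodies are related to probabilistic powerdomains goes
back, as far as we recall, to~\cite{ES01}.

The sections are arranged as follows.

Section~\ref{sec:midpoint} gives the definitions, and derives rational convex combinations
and a weak substitute for local convexity.

Section~\ref{sec:sums} abstracts that substitute as a \emph{hull system} $S$, and orders
the formal sums over $S$. The order is modelled on Jones' Splitting Lemma~\cite{Jones}.

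Section~\ref{sec:K} shows that the ideals of total mass 1 form a convex body $K(S)$.
Missing mass plays the part taken by the radius in the ball domain of~\cite{Vickers}.

Section~\ref{sec:eta} defines a map $\eta\colon X\to K(S)$ when the elements of $S$ name
opens of $X$, and says what it means for $S$ to \emph{lift} along a map $f\colon X\to A$.

Section~\ref{sec:extension} is the core of the paper. It shows that if $S$ lifts along $f$,
then $f$ extends uniquely to the subalgebra of $K(S)$ generated by $X$.

Section~\ref{sec:dcpo} treats continuous dcpos. A basis lifts along every map, and the
subalgebra generated is the whole of $K(S)$.

Section~\ref{sec:all} constructs, for any $X$, a single hull system that lifts along every
map, and so proves the main theorem.

\section{Iterative midpoint algebras}\label{sec:midpoint}

By a \emph{point} of a locale we mean a generalized point, and we reason geometrically
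about points. Thus ``if $a\in W$ then $a\in V_j$ for some $j$'' means
$W\leq\bigvee_jV_j$. Finite lists are indexed by sets $\{1,\ldots,n\}$, and rationals
have decidable order. We use the fact that $\Omega(A_1\times\cdots\times A_n)$ is the
suplattice tensor product of the $\Omega A_i$~\cite{JT}: a function of the boxes
$V_1\times\cdots\times V_n$ that preserves joins in each $V_i$ extends to a
join-preserving function of all opens. We write $A^\omega$ for the countable power of
$A$. The cylinders $V_1\times\cdots\times V_N\times A^\omega$ form a base for it.

\begin{definition}[\cite{ES01}]
A \emph{midpoint algebra} is a locale $A$ with a map $m\colon A\times A\to A$ such that
\[
 m(x,x)=x,\qquad m(x,y)=m(y,x),\qquad m(m(x,y),m(z,w))=m(m(x,z),m(y,w)).
\]
Homomorphisms are maps that preserve $m$. The algebra is \emph{iterative} if for all
$h\colon Z\to A$ and $t\colon Z\to Z$ there is a unique $u\colon Z\to A$ with
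$u(z)=m(h(z),u(t(z)))$. It is \emph{cancellative} if $m(x,z)=m(y,z)$ implies $x=y$, and a
\emph{convex body} if it is both iterative and cancellative.

An iterative midpoint algebra $K$ with a map $\eta\colon X\to K$ is \emph{free over $X$}
if every map from $X$ to an iterative midpoint algebra factors through $\eta$ by a unique
homomorphism.
\end{definition}

\begin{lemma}[{\cite[Section~2]{ES25}}]\label{lem:M}
A midpoint algebra $A$ is iterative iff there is a map $M\colon A^\omega\to A$ satisfying
\begin{itemize}
\item \emph{unfolding:} $M(a_1,a_2,\ldots)=m(a_1,M(a_2,a_3,\ldots))$;
\item \emph{canonicity:} if $y_k=m(a_k,y_{k+1})$ for all $k$, then $y_1=M(a_1,a_2,\ldots)$.
\end{itemize}
Homomorphisms between iterative algebras preserve $M$.
\end{lemma}
\begin{proof}
If $A$ is iterative, the head and tail maps of $A^\omega$ give $M$. For canonicity, let $Z$
be the sublocale of $A^\omega\times A^\omega$ defined by the equations
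$y_k=m(a_k,y_{k+1})$, with $h=a_1$ and $t$ the shift. Both $y_1$ and $M(a_1,a_2,\ldots)$
serve as $u$. Conversely, given $M$, the map $u=M(h,ht,ht^2,\ldots)$ is a solution by
unfolding, and the only one by canonicity. For a homomorphism $g$, apply canonicity to
$y_k=gM(a_k,a_{k+1},\ldots)$.
\end{proof}

We abbreviate $M(a_1,a_2,\ldots)$ to $M_ka_k$. Canonicity gives $M(a,a,\ldots)=a$, hence
$m(a,b)=M(a,b,b,\ldots)$. It also gives $M_km(a_k,b_k)=m(M_ka_k,M_kb_k)$.

A \emph{subalgebra} of an iterative algebra $K$ will mean a sublocale closed under $M$.
It is then closed under $m$ and iterative, and it is cancellative if $K$ is.

\begin{lemma}\label{lem:generated}
Any map $\eta\colon X\to K$ to an iterative algebra factors through a least subalgebra
$\langle\eta\rangle$. Two homomorphisms from $\langle\eta\rangle$ to an iterative algebra
are equal if they agree on $X$.
\end{lemma}
\begin{proof}
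Sublocales form a complete lattice, and a meet of subalgebras is a subalgebra. The equalizer
of the two homomorphisms is a subalgebra through which $\eta$ factors.
\end{proof}

Let $Q_n$ be the set of \emph{probability vectors} of length $n$, that is, lists of
non-negative rationals with sum 1. It has the usual midpoint operation. The next result is
the rational part of the theory in~\cite{ES25,Rischel}. We include a proof to show that it
is constructive.

\begin{proposition}\label{prop:rational}
Let $A$ be iterative and $x_1,\ldots,x_n\colon Z\to A$. There is a unique midpoint
homomorphism $Q_n\to\Loc(Z,A)$ that takes the $i$th vertex to $x_i$ for each $i$.
\end{proposition}
\begin{proof}
First, the value of a finite term in $m$ depends only on the dyadic weights it gives to its
variables. By idempotence, two terms can be made complete binary trees of the same depth, so
it suffices to show that leaves can be permuted at will. Depth 1 is commutativity. At greater
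depth we can permute within each half by induction, and the third axiom exchanges the second
and third quarters. Conjugating a transposition between the first two quarters by this
exchange, we get a transposition between the two halves, and so all permutations. Thus
$d\cdot x$ is well defined for dyadic $d\in Q_n$.

An \emph{expansion} of $p\in Q_n$ is a sequence of dyadic $d_k\in Q_n$ with
$\sum_{k\leq N}2^{-k}d_k\leq p$ for all $N$. Its \emph{value} is $M_k(d_k\cdot x)$.
Expansions exist: round $2p$ down to a dyadic $d_1\in Q_n$ by some fixed rule, and continue
with $2p-d_1$. A homomorphism $g$ as in the statement must take $p$ to the value of each of
its expansions, by canonicity applied to the images under $g$ of $p$, $2p-d_1$, and so on.
This proves uniqueness.

For existence we show that two expansions $d,d'$ of $p$ have the same value. The vectors
$u=d_1/2+d_2/4$ and $u'=d'_1/2+d'_2/4$ lie below $p$ and have sum $3/4$, so their
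coordinatewise minimum has sum at least $1/2$. By a fixed rule, find a dyadic $b\in Q_n$ with
$b/2\leq u,u'$, and put $e=4u-2b$ and $e'=4u'-2b$. Then $(e,d_3,d_4,\ldots)$ and
$(e',d'_3,d'_4,\ldots)$ are expansions of $2p-b$. If their values are $y$ and $y'$, then by
the first paragraph the values of $d$ and $d'$ are $m(b\cdot x,y)$ and $m(b\cdot x,y')$.
Repeating this produces a sequence $(b_k)$, and by canonicity both values equal
$M_k(b_k\cdot x)$.

The termwise midpoint of two expansions is an expansion of the midpoint, so the value is a
homomorphism in $p$. Constant expansions show that it is correct on the vertices.
\end{proof}

We write $\sum_ip_ix_i$ for the image of $p$. By uniqueness this is natural in $Z$, so it is
given by a map $c_p\colon A^n\to A$. Uniqueness also shows that homomorphisms preserve it,
and that $\sum_ip_i(\sum_jq_{ij}x_j)=\sum_j(\sum_ip_iq_{ij})x_j$. We may therefore calculate
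with rational convex combinations in the usual way. For example,
\[
  M_ka_k=\sum_{k\leq N}2^{-k}a_k+2^{-N}M(a_{N+1},a_{N+2},\ldots).
\]

For opens of $A$ we write $\sum_ip_iV_i\leq W$ to mean that $\sum_ip_ia_i\in W$ for all
points $a_i\in V_i$. \emph{Terms of weight $0$ are always omitted.} Two observations will be
useful. First, $c_p^*W$ is the join of the boxes $\prod_iV_i$ with $\sum_ip_iV_i\leq W$.
Second, if one of the terms is the top open $A$, then the inequality remains true when weight
is moved from that term to other terms, old or new.

\begin{definition}\label{def:hullA}
For a non-empty list of opens of $A$, we write $(V_1,\ldots,V_k)\lhd W$ if
$\sum_ip_iV_i\leq W$ for all $p\in Q_k$.
\end{definition}

A neighbourhood in $A$ need not contain a convex one. The following has to serve instead.

\begin{lemma}\label{lem:nbhd}
Let $A$ be iterative and $a\in W\in\Omega A$.
\begin{enumerate}
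\item There are an open $V\ni a$ and a rational $0<\varepsilon<1$ with
  $(1-\varepsilon)V+\varepsilon A\leq W$.
\item For each $k\geq1$ there is an open $V\ni a$ with $(V,\ldots,V)\lhd W$, where the list
  has length $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $M(a,a,\ldots)\in W$, there are $V\ni a$ and $N\geq1$ with
$V^N\times A^\omega\leq M^*W$. Evaluate $M$ on the streams $(v,\ldots,v,b,b,\ldots)$, and take
$\varepsilon=2^{-N}$.

(2) Take $V'\ni a$ and $\varepsilon$ as in (1), and an integer $N\geq k/\varepsilon$. Only
finitely many $p\in Q_k$ have $Np$ integral, and $c_p(a,\ldots,a)=a$. Hence there is $V\ni a$
with $\sum_ip_iV\leq V'$ for all those $p$. For any $r\in Q_k$ we have
$\sum_i\lfloor Nr_i/(1-\varepsilon)\rfloor\geq N$, so one of those $p$ has
$(1-\varepsilon)p\leq r$. Then $r=(1-\varepsilon)p+\varepsilon p'$ with $p'\in Q_k$, and so
$\sum_ir_iV\leq W$.
\end{proof}

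\section{Preliminaries on formal sums}\label{sec:sums}

\begin{definition}
A \emph{hull system} is a set $S$ with a relation $\Gamma\lhd s$, between non-empty finite
lists $\Gamma$ in $S$ and elements $s\in S$, that satisfies two rules. (Juxtaposition of lists
is concatenation.)
\begin{itemize}
\item \emph{Weakening:} if $\Gamma\lhd s$, and a non-empty list $\Gamma'$ is got from $\Gamma$
  by deleting and permuting entries, then $\Gamma'\lhd s$.
\item \emph{Cut:} if $(t_1,\ldots,t_k)\lhd s$ and $\Gamma_i\lhd t_i$ for each $i$, then
  $\Gamma_1\cdots\Gamma_k\lhd s$.
\end{itemize}
\end{definition}

Definition~\ref{def:hullA} makes $\Omega A$ a hull system. Note that there is no rule allowing
an entry of $\Gamma$ to be duplicated. Such a rule would amount to local convexity.

Fix a hull system $S$. A \emph{formal sum} $F=\sum_ip_is_i$ is a finite list of \emph{terms}
$p_is_i$, each with a positive rational \emph{weight} $p_i$ and a \emph{label} $s_i\in S$.
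The order of the terms will never matter. The \emph{mass} is $|F|=\sum_ip_i$. Addition is
concatenation, $0$ is the empty sum, and rationals act on the weights. To \emph{split} a term
is to replace $(p+p')s$ by $ps+p's$, and to \emph{merge} is the reverse.

\begin{definition}
Let $F=\sum_ip_is_i$ and $G=\sum_jq_jt_j$. We write $F\prec G$ if there is a matrix of
rationals $w_{ij}\geq0$, called a \emph{plan}, such that
\[
  \sum_jw_{ij}=p_i,\qquad\sum_iw_{ij}<q_j,\qquad\Gamma_i\Gamma_i\lhd s_i
\]
for all $i$ and $j$, where $\Gamma_i$ lists the $t_j$ for those $j$ with $w_{ij}>0$.
\end{definition}

The list $\Gamma_i$ is doubled in order to make midpoints idempotent in
Section~\ref{sec:K}. Clearly $0\prec G$ for every $G$, and $F\prec G$ implies $|F|\leq|G|$.

\begin{lemma}\label{lem:prec}
\begin{enumerate}
\item If $F\prec G$ and $G+L\prec H$ then $F+L\prec H$. In particular $\prec$ is transitive.
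\item If $F\prec G$ and $F'\prec G'$ then $F+F'\prec G+G'$, and $\lambda F\prec\lambda G$ for
  rational $\lambda\geq0$.
\item The relation $F\prec G$ persists if terms of $F$ are split or deleted, or if terms of
  $G$ are merged.
\item If $F\prec G\prec H$, and $H'$ is got by splitting each term of $H$ into at most two,
  then $F\prec H'$.
\item If $F\prec G$, there is $\delta>0$ such that $G\prec H+H'$ and $|H'|<\delta$ together
  imply $F\prec H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $w$ be the plan for $F\prec G$. Let $v_{jk}$ be the rows belonging to $G$ in the other
plan, with lists $\Delta_j$. Replace those rows by $w'_{ik}=\sum_jw_{ij}v_{jk}/q_j$. The new
row sums are $p_i$, and no column sum increases. In $\Gamma_i\Gamma_i\lhd s_i$, use cut to
replace each $t_j$ by $\Delta_j\Delta_j$. Every index $k$ with $w'_{ik}>0$ then contributes at
least four entries. So by weakening, the list $\Gamma'_i$ of the new row satisfies
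$\Gamma'_i\Gamma'_i\Gamma'_i\Gamma'_i\lhd s_i$, which is more than we need.

(2) Use block diagonal and scaled plans.

(3) Split a row proportionally, delete a row, or add two columns together. The last case uses
weakening.

(4) Split the columns of $w'$ proportionally. This at most doubles the list $\Gamma'_i$, which
is allowed by the fourfold relation found in (1).

(5) Take $\delta>0$ with $\delta\leq q_j-\sum_iw_{ij}$ for all $j$. Given a plan for
$G\prec H+H'$, discard the columns belonging to $H'$. The remaining row sums satisfy
$q'_j\geq q_j-|H'|>\sum_iw_{ij}$. Hence $F\prec\sum_jq'_jt_j\prec H$, the second relation by
weakening.
\end{proof}

\section{$K(S)$ is a convex body}\label{sec:K}

\begin{definition}
$K(S)$ is the locale whose points are the sets $\alpha$ of formal sums satisfying these
geometric axioms.
\begin{itemize}
\item[(K1)] If $F\prec G\in\alpha$ then $F\in\alpha$.
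\item[(K2)] For any $F_1,\ldots,F_n\in\alpha$ ($n\geq0$) there is $G\in\alpha$ with
  $F_i\prec G$ for all $i$.
\item[(K3)] Every member of $\alpha$ has mass less than 1, and for each rational $r<1$ some
  member has mass greater than $r$.
\end{itemize}
We write $[F]$ for the open ``$F\in\alpha$''. By (K1) and (K2) these opens form a base.
\end{definition}

Every point contains $0$. By (K2) and Lemma~\ref{lem:prec}~(3), it is closed under splitting
and deleting terms, and hence under lowering weights.

\begin{lemma}\label{lem:enlarge}
If $G\in\alpha$, and $r>0$ is a rational with $|G|+r<1$, then $G+L\in\alpha$ for some $L$ of
mass $r$.
\end{lemma}
\begin{proof}
Find $G\prec H\prec H'$ in $\alpha$ with $|H|>|G|+r$. Let $H=\sum_jq_jt_j$, and let $w_j$ be
the column sums of the plan for $G\prec H$. Take rationals $w_j<w'_j<q_j$ with
$\sum_j(q_j-w'_j)\geq r$, and put $G'=\sum_jw'_jt_j$ and $L=\sum_j(q_j-w'_j)t_j$. Then
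$G\prec G'$ and $G'+L\prec H'$, so $G+L\prec H'$. Finally, lower the weights of $L$.
\end{proof}

Let $(p_k)$ be either a probability vector or the sequence $(2^{-k})_{k\geq1}$. For points
$\alpha_k$ of $K(S)$ we define
\[
 \bigoplus_kp_k\alpha_k=\Big\{F\;\Big|\;F\prec\sum_{k\leq N}p_kG_k
    \text{ for some $N$ and some }G_k\in\alpha_k\Big\}.
\]
This set contains each $\sum_{k\leq N}p_kG_k$, as we see by choosing $G'_k\succ G_k$ in
$\alpha_k$. Axioms (K1)--(K3) for it follow at once from the same axioms for the $\alpha_k$
and Lemma~\ref{lem:prec}~(1),~(2). The construction is geometric, so it defines a map.

\begin{theorem}\label{thm:convexBody}
$K(S)$ is a convex body, with $m(\alpha,\beta)=\frac12\alpha\oplus\frac12\beta$. Its
rational convex combinations are given by $\bigoplus$, and
$M_k\alpha_k=\bigoplus_k2^{-k}\alpha_k$.
\end{theorem}
\begin{proof}
The operation $\bigoplus$ does not depend on the order of its arguments, and the weight vector
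$(1)$ gives the identity. Nested combinations can be flattened by multiplying the weights. One
inclusion here is transitivity, and the other holds because each inner sum $\sum p_kG_k$ is
itself a member of the inner combination. Also, within a combination, $p\alpha\oplus p'\alpha$
can be replaced by $(p+p')\alpha$. For one inclusion take upper bounds by (K2) and merge terms;
for the other use (K2) and Lemma~\ref{lem:prec}~(4).

These rules give the midpoint axioms and the unfolding law for $\bigoplus_k2^{-k}\alpha_k$.
They also show that $p\mapsto\bigoplus_kp_k\alpha_k$ is a homomorphism on $Q_n$. Once we have
iterativity, it must therefore be the homomorphism of Proposition~\ref{prop:rational}.

For canonicity, suppose $\beta_k=m(\alpha_k,\beta_{k+1})$ for all $k$. Then, for every $N$,
$\beta_1$ consists of the $F$ such that
\[
  F\prec\sum_{k\leq N}2^{-k}G_k+2^{-N}H
  \quad\text{for some }G_k\in\alpha_k,\ H\in\beta_{N+1}.
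\]
Taking $H=0$ gives $\bigoplus_k2^{-k}\alpha_k\subseteq\beta_1$. Conversely, let
$F\prec G\in\beta_1$. Take $\delta$ from Lemma~\ref{lem:prec}~(5), and $N$ with
$2^{-N}<\delta$. Applying the description above to $G$, we obtain
$F\prec\sum_{k\leq N}2^{-k}G_k$.

For cancellation, suppose $m(\alpha,\gamma)=m(\beta,\gamma)$, and let $\varepsilon=2^{-n}$ with
$n\geq1$. In any combination where $\gamma$ has weight $\varepsilon$, we can exchange weight
$\varepsilon$ of $\alpha$ for weight $\varepsilon$ of $\beta$. Doing so $2^n-1$ times gives
\[
  (1-\varepsilon)\alpha+\varepsilon\gamma=(1-\varepsilon)\beta+\varepsilon\gamma.
\]
Given $F\in\alpha$, find $F\prec G\prec H$ in $\alpha$, and take $\varepsilon$ less than the
values of $\delta$ for both relations. Since $H\in(1-\varepsilon)\alpha+\varepsilon\alpha$,
Lemma~\ref{lem:prec}~(5) gives $G\prec(1-\varepsilon)L$ with $L\in\alpha$. So $G$ belongs to
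both sides of the displayed equation. A second application gives $F\prec(1-\varepsilon)L'$
with $L'\in\beta$, whence $F\in\beta$. By symmetry, $\alpha=\beta$.
\end{proof}

\section{The map $\eta\colon X\to K(S)$}\label{sec:eta}

\begin{definition}
A hull system \emph{over} a locale $X$ is a hull system $S$ with an open $\tr{s}\in\Omega X$,
the \emph{trace}, for each $s\in S$, such that
\begin{itemize}
\item[(T1)] if $(t)\lhd s$ then $\tr{t}\leq\tr{s}$;
\item[(T2)] $\bigwedge_i\tr{s_i}\leq\bigvee\{\tr{t}\mid(t,t)\lhd s_i\text{ for all }i\}$, for
  any $s_1,\ldots,s_n$ with $n\geq0$.
\end{itemize}
We then define $\eta\colon X\to K(S)$ by
\[
  \eta(x)=\{F\mid|F|<1\text{, and }x\in\tr{s}\text{ for every label $s$ of }F\}.
\]
\end{definition}

This is a point of $K(S)$. Axiom (K1) follows from (T1) and weakening. For (K2), apply (T2)
to all the labels of $F_1,\ldots,F_n\in\eta(x)$. It gives $t$ with $x\in\tr{t}$ and
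$F_i\prec qt$ for all $i$, where $q$ is any positive rational with $|F_i|<q<1$ for all $i$.
Axiom (K3) follows from the case $n=0$ of (T2).

\begin{definition}
Let $S$ be a hull system over $X$, and $f\colon X\to A$ a map to an iterative midpoint algebra.
A \emph{lifting} of $S$ along $f$ is a relation $s\Vdash V$ between $S$ and $\Omega A$ with
these properties.
\begin{itemize}
\item[(L1)] For each $s$, the set $\{V\mid s\Vdash V\}$ is a filter: it is up-closed, contains
  $A$, and is closed under binary meets.
\item[(L2)] $f^*V=\bigvee\{\tr{s}\mid s\Vdash V\}$.
\item[(L3)] If $(t_1,\ldots,t_k)\lhd s$ and $s\Vdash V$, then there are opens $V_i$ with
  $t_i\Vdash V_i$ and $(V_1,\ldots,V_k)\lhd V$.
\end{itemize}
\end{definition}

Informally, $s\Vdash V$ says that $s$ is small enough to be sent into $V$. Condition (L3) is a
simulation property: each way of subdividing $s$ can be imitated in $A$.

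\section{Extending $f$ to a homomorphism}\label{sec:extension}

Throughout this section we fix $f\colon X\to A$ and a lifting $\Vdash$ of $S$ along it.

We should like to send $\alpha\in K(S)$ to its barycentre in $A$. It is easy to say which opens
ought to contain the barycentre, but they need not form a completely prime filter. We shall
therefore pass to a sublocale where they do. To make that sublocale closed under $M$, we impose
the condition on the parts of $\alpha$ as well as on $\alpha$ itself.

\begin{definition}
Let $G=\sum_jp_js_j$, and let $q\geq|G|$ be a positive rational. We write $G\Vdash_qU$ if there
are opens $V_j$ with $s_j\Vdash V_j$ and
\[
  \sum_j\frac{p_j}{q}V_j+\Big(1-\frac{|G|}{q}\Big)A\leq U.
\]
For $q\in Q_n$ with positive entries and $U_1,\ldots,U_n\in\Omega A$, we define an open of
$K(S)$ by
\[
 D_q(U_1,\ldots,U_n)=\bigvee\{[G_1+\cdots+G_n]\mid G_i\Vdash_{q_i}U_i\text{ for all }i\}.
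\]
We write $\alpha\vDash\sum_iq_iU_i$ when $\alpha$ is in this open, and $\alpha\vDash U$ in the
case $n=1$.
\end{definition}

Thus $\alpha\vDash\sum_iq_iU_i$ expresses that $\alpha$ divides into parts of masses $q_i$
whose barycentres lie in the $U_i$. It is monotone in each $U_i$.

\begin{lemma}\label{lem:refine}
Suppose $G_i\Vdash_{q_i}U_i$ for $1\leq i\leq n$, and $G_1+\cdots+G_n\prec\sum_jr_jt_j$. Then
there are opens $V_j$ with $t_j\Vdash V_j$, and rationals $u_{ij}\geq0$, such that
\[
  \sum_ju_{ij}=|G_i|,\qquad\sum_iu_{ij}<r_j,\qquad
  \sum_j\frac{u_{ij}}{q_i}V_j+\Big(1-\frac{|G_i|}{q_i}\Big)A\leq U_i.
\]
\end{lemma}
\begin{proof}
Let $w_{hj}$ be a plan, where $h$ indexes the terms $p_hs_h$ of all the $G_i$. Let $W_h$, with
$s_h\Vdash W_h$, be the opens that witness the relations $G_i\Vdash_{q_i}U_i$. By weakening and
(L3) there are opens $W_{hj}$, for the $j$ with $w_{hj}>0$, such that $t_j\Vdash W_{hj}$ and
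$\sum_j(w_{hj}/p_h)W_{hj}\leq W_h$. Let $V_j$ be the meet of the $W_{hj}$ over those $h$ with
$w_{hj}>0$, so that $t_j\Vdash V_j$ by (L1). Let $u_{ij}$ be the sum of the $w_{hj}$ over the
terms $h$ of $G_i$. For points $a_j\in V_j$ we have $\sum_j(w_{hj}/p_h)a_j\in W_h$.
Substituting these into the inequality that witnesses $G_i\Vdash_{q_i}U_i$ gives the result.
\end{proof}

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item If $\alpha_k\vDash\sum_lq_{kl}V_{kl}$ for $1\leq k\leq N$, and $p\in Q_N$ has positive
  entries, then $\sum_kp_k\alpha_k\vDash\sum_{k,l}p_kq_{kl}V_{kl}$.
\item The relation $\alpha\vDash\sum_iq_iU_i$ persists when a term $(q'+q'')U$ is split as
  $q'U+q''U$.
\item Suppose $\alpha\vDash\sum_{i,l}q_{il}V_{il}$, and put $q_i=\sum_lq_{il}$. If
  $\sum_l(q_{il}/q_i)V_{il}\leq U_i$ for each $i$, then $\alpha\vDash\sum_iq_iU_i$.
\item For each $\alpha$, the set $\{U\mid\alpha\vDash U\}$ is a filter.
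\item $\eta(x)\vDash\sum_iq_iU_i$ iff $f(x)\in U_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) and (2) hold because $G\Vdash_qU$ implies $\lambda G\Vdash_{\lambda q}U$. In (1) we use
Theorem~\ref{thm:convexBody}, and in (2) the closure of $\alpha$ under splitting.

(3) If $G_{il}\Vdash_{q_{il}}V_{il}$ then $\sum_lG_{il}\Vdash_{q_i}U_i$, with the same
witnessing opens.

(4) We have $0\Vdash_1A$. Suppose $G\Vdash_1U$ and $G'\Vdash_1U'$ with $G,G'\in\alpha$, and let
$H=\sum_jr_jt_j\in\alpha$ be an upper bound. Lemma~\ref{lem:refine} gives opens $V_j$ for $U$,
and $V'_j$ for $U'$. Moving weight from the term $A$, we obtain
$\sum_jr_j(V_j\wedge V'_j)+(1-|H|)A\leq U\wedge U'$. So $H\Vdash_1U\wedge U'$.

(5) Suppose $G_i\Vdash_{q_i}U_i$ and $\sum_iG_i\in\eta(x)$. By (L2), $f(x)$ lies in every one of
the witnessing opens. Any convex combination of copies of $f(x)$ is $f(x)$, so $f(x)\in U_i$.
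Conversely, suppose $f(x)\in U_i$. Lemma~\ref{lem:nbhd}~(1) gives $V_i\ni f(x)$ with
$(1-\varepsilon_i)V_i+\varepsilon_iA\leq U_i$, and (L2) gives $s_i\Vdash V_i$ with
$x\in\tr{s_i}$. Take $G_i=(1-\varepsilon_i)q_is_i$.
\end{proof}

\begin{definition}
$K_f$ is the sublocale of $K(S)$ presented by the relations saying that every $D_q$ preserves
all joins in each of its arguments.
\end{definition}

By Lemma~\ref{lem:D}~(4), the function $U\mapsto D_{(1)}(U)$ is a frame homomorphism
$\Omega A\to\Omega K_f$. It defines a map $\varphi\colon K_f\to A$, with
\[
  \varphi(\alpha)\in U\iff\alpha\vDash U.
\]
By Lemma~\ref{lem:D}~(5), $\eta$ factors through $K_f$ and $\varphi\eta=f$.

\begin{lemma}\label{lem:easy}
Let $\alpha_1,\alpha_2,\ldots$ be points of $K_f$. If $M_k\varphi(\alpha_k)\in U$ then
$M_k\alpha_k\vDash U$.
\end{lemma}
\begin{proof}
There is a cylinder $W_1\times\cdots\times W_N\times A^\omega\leq M^*U$ with
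$\varphi(\alpha_k)\in W_k$. Evaluating on streams with constant tail, we see that
$\sum_{k\leq N}2^{-k}W_k+2^{-N}A\leq U$. Now $\alpha_k\vDash W_k$, and
$M(\alpha_{N+1},\ldots)\vDash A$. Apply Lemma~\ref{lem:D}~(1) and~(3).
\end{proof}

\begin{proposition}\label{prop:closed}
$K_f$ is a subalgebra of $K(S)$, and $\varphi$ preserves $M$.
\end{proposition}
\begin{proof}
Let $\alpha_k\colon Z\to K_f$ for $k\geq1$, and put $a_k=\varphi\alpha_k$ and
$\alpha=M_k\alpha_k$. Fix $q\in Q_n$ with positive entries, and opens $U_1,\ldots,U_n$ of $A$.
By the formula for $M$, the open $\alpha^*D_q(U_1,\ldots,U_n)$ of $Z$ is the join of the opens
\[
  O=\bigwedge_{k\leq N}\alpha_k^*[H_k],\quad\text{where}\quad
  G_1+\cdots+G_n\prec\sum_{k\leq N}2^{-k}H_k,\quad G_i\Vdash_{q_i}U_i,\quad|H_k|<1.
\]
Fix such data. We shall construct a join-preserving function
$\Psi\colon\Omega(A^n)\to\Omega Z$ such that
\begin{align}
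  O&\leq\Psi(U_1\times\cdots\times U_n),\label{eq:lower}\\
  \Psi(U'_1\times\cdots\times U'_n)&\leq\alpha^*D_q(U'_1,\ldots,U'_n)
     \quad\text{for all opens }U'_i.\label{eq:upper}
\end{align}
If one of the $U_i$ is written as a join, these inequalities show that $O$ is covered by the
corresponding values of $\alpha^*D_q$. It will follow that $\alpha$ factors through $K_f$.

Write $H_k=\sum_{j\geq1}r_{kj}t_{kj}$, and put $r_{k0}=1-|H_k|$. Let $\Lambda$ consist of the
pairs $(k,j)$, with $j=0$ included, and one further index $\infty$ for the tail. Put
$\rho_{kj}=2^{-k}r_{kj}$ and $\rho_\infty=2^{-N}$. These weights are positive and sum to 1.
Lemma~\ref{lem:refine} gives opens $V_{kj}$ and rationals $u_{i,kj}$ for $j\geq1$. For the
remaining indices $\ell\in\Lambda$, put $V_\ell=A$ and $u_{i\ell}=0$. We distribute the unused
mass by defining
\[
  \bar u_{i\ell}=u_{i\ell}+
    \frac{(q_i-|G_i|)\,(\rho_\ell-\sum_hu_{h\ell})}{1-\sum_h|G_h|}.
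\]
Then $\bar u_{i\ell}\geq u_{i\ell}$, $\sum_\ell\bar u_{i\ell}=q_i$ and
$\sum_i\bar u_{i\ell}=\rho_\ell$. Moving weight from the term $A$ in the inequality of
Lemma~\ref{lem:refine}, we get
\begin{equation}\label{eq:box}
  \sum_\ell\frac{\bar u_{i\ell}}{q_i}V_\ell\leq U_i\qquad(1\leq i\leq n).
\end{equation}
Let $c\colon A^\Lambda\to A^n$ be the map whose $i$th component is the convex combination with
weights $\bar u_{i\ell}/q_i$.

Put $\tau=M(\alpha_{N+1},\alpha_{N+2},\ldots)$ and $b=M(a_{N+1},a_{N+2},\ldots)$. For a box in
$A^\Lambda$, define
\[
  \Theta\Big(\prod_\ell V'_\ell\Big)=b^*V'_\infty\wedge
     \bigwedge_{k\leq N}\alpha_k^*D_{(r_{k0},r_{k1},\ldots)}(V'_{k0},V'_{k1},\ldots).
\]
This preserves joins in each $V'_\ell$, because $b$ is a map and each $\alpha_k$ lands in $K_f$.
It therefore extends to a join-preserving function $\Theta\colon\Omega(A^\Lambda)\to\Omega Z$.
We take $\Psi=\Theta c^*$.

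For~\eqref{eq:lower}, note that $0\Vdash_{r_{k0}}A$, and that
$r_{kj}t_{kj}\Vdash_{r_{kj}}V_{kj}$ for $j\geq1$. Hence $O\leq\Theta(\prod_\ell V_\ell)$. Also
$\prod_\ell V_\ell\leq c^*(\prod_iU_i)$, by~\eqref{eq:box}.

For~\eqref{eq:upper}, the open $c^*(\prod_iU'_i)$ is the join of the boxes $\prod_\ell V'_\ell$
such that $\sum_\ell(\bar u_{i\ell}/q_i)V'_\ell\leq U'_i$ for all $i$. Take such a box, and
restrict to the open $\Theta(\prod_\ell V'_\ell)$ of $Z$. There we have
$\alpha_k\vDash\sum_jr_{kj}V'_{kj}$, and also $\tau\vDash V'_\infty$ by Lemma~\ref{lem:easy}.
Since $\alpha=\sum_{k\leq N}2^{-k}\alpha_k+2^{-N}\tau$, parts (1), (2) and (3) of
Lemma~\ref{lem:D} give in turn
\[
  \alpha\vDash\sum_\ell\rho_\ell V'_\ell,\qquad
  \alpha\vDash\sum_{i,\ell}\bar u_{i\ell}V'_\ell,\qquad
  \alpha\vDash\sum_iq_iU'_i.
\]
This proves~\eqref{eq:upper}, and so $K_f$ is a subalgebra.

To see that $\varphi\alpha=M_ka_k$, take $n=1$ and $U_1=U$. By Lemma~\ref{lem:easy}
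and~\eqref{eq:lower}, it suffices to show $\Psi(U)\leq(M_ka_k)^*U$. In this case
$\bar u_{1\ell}=\rho_\ell$, so
\[
  c(y)=\sum_{k\leq N}2^{-k}\Big(\sum_jr_{kj}y_{kj}\Big)+2^{-N}y_\infty.
\]
Hence $c^*U$ is the join of those boxes $\prod_\ell V'_\ell$ for which there are opens $W_k$
with $\sum_jr_{kj}V'_{kj}\leq W_k$ and $\sum_{k\leq N}2^{-k}W_k+2^{-N}V'_\infty\leq U$. On the
open $\Theta(\prod_\ell V'_\ell)$ we have $b\in V'_\infty$. By Lemma~\ref{lem:D}~(3) we also
have $\alpha_k\vDash W_k$ there, that is, $a_k\in W_k$. Therefore
$M_ka_k=\sum_{k\leq N}2^{-k}a_k+2^{-N}b\in U$.
\end{proof}

\begin{theorem}\label{thm:extension}
Let $S$ be a hull system over $X$ that has a lifting along every map from $X$ to an iterative
midpoint algebra. Then the subalgebra $\langle\eta\rangle$ of $K(S)$ is a convex body, and is
the free iterative midpoint algebra over $X$.
\end{theorem}
\begin{proof}
It is a convex body by Theorem~\ref{thm:convexBody}. Given $f\colon X\to A$,
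Proposition~\ref{prop:closed} shows that $\langle\eta\rangle\leq K_f$, and that $\varphi$
restricts to a homomorphism extending $f$. Uniqueness is Lemma~\ref{lem:generated}.
\end{proof}

\section{Simplices and powerdomains are free}\label{sec:dcpo}

An \emph{abstract basis} is a set $B$ with a transitive relation $\ll$ such that, whenever
$b_1,\ldots,b_n\ll b$ ($n\geq0$), there is $c$ with $b_1,\ldots,b_n\ll c\ll b$. The locale
$\Idl(B)$ has as points the \emph{ideals}: the down-closed subsets in which every finite list
has a $\ll$-upper bound. These locales are the continuous dcpos with their Scott topologies
(see~\cite{Gierz,Infosys}). Each $b$ gives a basic open $\tr{b}=\{x\mid b\in x\}$ and a point
$\down b=\{c\mid c\ll b\}$. Every open $O$ is the join of the $\tr{b}$ with $\down b\in O$.
When $\ll$ is equality, $\Idl(B)$ is the discrete locale $B$.

We make $B$ a hull system over $X=\Idl(B)$ by defining $\Gamma\lhd b$ iff $b\ll c$ for every
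entry $c$ of $\Gamma$. Conditions (T1) and (T2) are just the axioms for an ideal. In this system
the repetition of entries makes no difference, so $F\prec G$ persists when terms of $G$ are
split.

\begin{lemma}\label{lem:basisLifts}
$B$ has a lifting along every map $f$ from $X$ to an iterative midpoint algebra.
\end{lemma}
\begin{proof}
Define $b\Vdash V$ iff $f(\down b)\in V$. Then (L1) is clear, and (L2) is the description of the
open $f^*V$ given above. For (L3), suppose $b\ll c_1,\ldots,c_k$ and $f(\down b)\in V$. By
Lemma~\ref{lem:nbhd}~(2) there is $V'\ni f(\down b)$ with $(V',\ldots,V')\lhd V$. Since
$\down b\subseteq\down c_i$, we have $c_i\Vdash V'$.
\end{proof}

It remains to show that $X$ generates $K(B)$. Let $P$ be the set of formal sums of mass 1.
Each $F=\sum_jp_jb_j\in P$ gives a point $\overline F=\sum_jp_j\eta(\down b_j)$ of
$\langle\eta\rangle$. Regarding $P$ as a discrete locale, we define
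\[
  e\colon P^\omega\to K(B),\qquad e(F_1,F_2,\ldots)=M_k\overline{F_k}.
\]
This is our counterpart of the binary expansion map in~\cite{Vickers}. For a finite sequence
$u=(F_1,\ldots,F_N)$ in $P$, let $\up u$ be the open of streams that begin with $u$, and let
$\sigma(u)=\sum_{k\leq N}2^{-k}F_k$.

\begin{lemma}\label{lem:eStar}
$e^*[G]=\bigvee\{\up u\mid G\prec\sigma(u)\}$.
\end{lemma}
\begin{proof}
We have $\eta(\down b)=\{H\mid H\prec1b\}$. So, by Theorem~\ref{thm:convexBody},
$G\in e(F_1,F_2,\ldots)$ iff for some initial segment $u$, with $\sigma(u)=\sum_jp_jb_j$, there
are $H_j\prec1b_j$ such that $G\prec\sum_jp_jH_j$. This implies $G\prec\sigma(u)$, by
transitivity.

Conversely, let $w$ be a plan for $G\prec\sum_jp_jb_j$. For each $j$, interpolate $b'_j\ll b_j$
above the labels of all the rows $i$ with $w_{ij}>0$. Take a rational $0<\theta<1$ with
$\sum_iw_{ij}<\theta p_j$ for all $j$. Then $H_j=\theta b'_j$ will do.
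\end{proof}

\begin{proposition}\label{prop:surjection}
$e$ is a localic surjection.
\end{proposition}
\begin{proof}
By the coverage theorem (see~\cite{AV}), $\Omega(P^\omega)$ is presented as a suplattice by the
generators $\up u$ and the relations $\up u=\bigvee_{F\in P}\up(uF)$. The assignment
$\up u\mapsto[\sigma(u)]$ respects these relations. Indeed, points of $K(B)$ are closed under
deleting terms, which gives one inequality. The other is Lemma~\ref{lem:enlarge} with
$r=2^{-N-1}$, where $N$ is the length of $u$. We thus obtain a join-preserving function
$E\colon\Omega(P^\omega)\to\Omega K(B)$.

By Lemma~\ref{lem:eStar}, $Ee^*[G]=\bigvee\{[\sigma(u)]\mid G\prec\sigma(u)\}\leq[G]$. For the
reverse inequality, suppose $G\in\alpha$, and find $G\prec H\in\alpha$. By
Lemma~\ref{lem:enlarge} we may assume $|H|=1-2^{-N}$ with $N\geq1$. Let $u$ consist of $N$
copies of $H/|H|$. Then $\sigma(u)$ is got from $H$ by splitting terms, so
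$G\prec\sigma(u)\in\alpha$.

Hence $Ee^*$ is the identity on a base, and so everywhere. Therefore $e^*$ is injective.
\end{proof}

\begin{theorem}\label{thm:dcpo}
For every abstract basis $B$, the convex body $K(B)$ is the free iterative midpoint algebra
over $\Idl(B)$.
\end{theorem}
\begin{proof}
The surjection $e$ factors through the sublocale $\langle\eta\rangle$, which must therefore be
the whole of $K(B)$. Apply Lemma~\ref{lem:basisLifts} and Theorem~\ref{thm:extension}.
\end{proof}

Let $\Delta^n$ be the locale of lists $(x_0,\ldots,x_n)$ of non-negative Dedekind reals with
sum 1, equipped with the usual midpoint operation.

\begin{corollary}\label{cor:simplex}
$\Delta^n$ is the free iterative midpoint algebra in $\Loc$ over its $n+1$ vertices.
\end{corollary}
\begin{proof}
Take $B=\{0,\ldots,n\}$, with $\ll$ equality, and let $F(i)$ be the total weight of the label
$i$ in $F$. Then $F\prec G$ iff, for each $i$, either $F(i)=0$ or $F(i)<G(i)$. To
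$x\in\Delta^n$ we assign the point
\[
  \alpha_x=\{F\mid\text{for each $i$, either $F(i)=0$ or }F(i)<x_i\}.
\]
In the other direction, let $\alpha$ be a point of $K(B)$, and consider the rational intervals
$[F(i),F(i)+1-|F|]$ for $F\in\alpha$. They shrink as $F$ increases, so by (K2) they form a
filtered family, and by (K3) they become arbitrarily short. They therefore define Dedekind reals
$x_i=\sup_{F\in\alpha}F(i)$, which are non-negative and have sum 1. By (K1) and (K2) we have
$\alpha=\alpha_x$, and clearly $x$ is recovered from $\alpha_x$. So these two geometric
constructions are mutually inverse maps. They respect midpoints, and $\eta(i)$ corresponds to
the $i$th vertex.
\end{proof}

\begin{corollary}\label{cor:parameters}
Let $Z$ be a locale and $A$ an iterative midpoint algebra. Every map $Z\times\Idl(B)\to A$
extends uniquely to a map $Z\times K(B)\to A$ that preserves midpoints in its second argument.
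\end{corollary}
\begin{proof}
All the arguments so far are valid in any topos with a natural numbers object. Apply
Theorem~\ref{thm:dcpo} in the topos of sheaves over $Z$, whose category of locales is
$\Loc/Z$~\cite{JT}. The presentations of $\Idl(B)$ and $K(B)$ are constructed geometrically from
$B$, so they yield $Z\times\Idl(B)$ and $Z\times K(B)$ there. Finally, $Z\times A$ is iterative
in $\Loc/Z$.
\end{proof}

From here on we reason classically. Let $X$ be a continuous dcpo with basis $B$, and let
$\mathcal V_{\leq1}X$ be the dcpo of continuous valuations on $X$ of mass at most 1. We quote
the following from Jones~\cite{Jones} (see also~\cite[Section~IV-9]{Gierz}). The dcpo
$\mathcal V_{\leq1}X$ is continuous, and the simple valuations $\sum_ip_i\delta_{b_i}$, with
$b_i\in B$ and with positive rational weights of sum less than 1, form a basis. One of these is
way below another, $\sum_jq_j\delta_{c_j}$, iff there are reals $w_{ij}\geq0$ such that
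$\sum_jw_{ij}=p_i$, $\sum_iw_{ij}<q_j$, and $b_i\ll c_j$ whenever $w_{ij}>0$.

\begin{corollary}\label{cor:powerdomain}
The free iterative midpoint algebra over a continuous dcpo $X$ is the sublocale
$\bigwedge_{r<1}\{\mu\mid\mu(X)>r\}$ of $\mathcal V_{\leq1}X$, whose global points are the
continuous probability valuations. The midpoint is $(\mu+\nu)/2$, and $\eta(x)=\delta_x$.
\end{corollary}
\begin{proof}
The constraints on the $w_{ij}$ are linear with rational coefficients, so the $w_{ij}$ can be
taken rational. The way-below relation on the basis is therefore $\prec$, and
$\mathcal V_{\leq1}X$ is the ideal completion of the formal sums of mass less than 1. The second
half of (K3) cuts out the stated sublocale. Our formulae for $m$ and $\eta$ define
Scott continuous maps on ideals, and the suprema of the resulting ideals are $(\mu+\nu)/2$ and
$\delta_x$.
\end{proof}

\section{Every locale has a free iterative midpoint algebra}\label{sec:all}

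Now let $X$ be any locale. We need one hull system that lifts along all maps $f\colon X\to A$,
although the algebras $A$ form a proper class. We obtain it by a L\"owenheim--Skolem argument,
which uses the axiom of choice.

Let $\kappa$ be an infinite cardinal with $\kappa\geq|\Omega X|$. Call a hull system over $X$
\emph{small} if its underlying set is a subset of $\kappa$. The small systems form a set.

For any map $f\colon X\to A$ to an iterative algebra, $\Omega A$ is a hull system over $X$ with
$\tr{V}=f^*V$. Condition (T2) holds by Lemma~\ref{lem:nbhd}~(2).

\begin{lemma}\label{lem:LS}
Each $W\in\Omega A$ belongs to a subset of $\Omega A$ which, with the induced relation and
traces, is isomorphic to a small system.
\end{lemma}
\begin{proof}
Weakening, cut and (T1) are inherited by all subsets. For (T2), consider a finite list
$W_1,\ldots,W_n$. The opens $V$ with $(V,V)\lhd W_i$ for all $i$ have at most $\kappa$ distinct
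traces. Choose one such $V$ for each trace. The closure of $\{W\}$ under these choices, for all
finite lists, is reached in $\omega$ steps and has at most $\kappa$ elements.
\end{proof}

Let $T$ be the disjoint union of all the small systems, with $\lhd$ holding only inside the
individual summands. We adjoin formal finite meets to it.

\begin{definition}
$S_X$ is the set of finite subsets of $T$, with $\tr{s}=\bigwedge_{\xi\in s}\tr{\xi}$. We put
$(t_1,\ldots,t_k)\lhd s$ iff for every $\xi\in s$ there are $\zeta_i\in t_i$ with
$(\zeta_1,\ldots,\zeta_k)\lhd\xi$.
\end{definition}

\begin{lemma}\label{lem:universal}
$S_X$ is a hull system over $X$, and it has a lifting along every map $f\colon X\to A$ to an
iterative midpoint algebra.
\end{lemma}
\begin{proof}
Weakening, cut and (T1) are checked for one $\xi\in s$ at a time, inside its summand. For (T2),
suppose $x\in\tr{s_i}$ for all $i$. For each $\xi\in\bigcup_is_i$, condition (T2) in its summand
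gives $\zeta$ with $x\in\tr{\zeta}$ and $(\zeta,\zeta)\lhd\xi$. Let $t$ be the set of these
$\zeta$. Then $x\in\tr{t}$, and $(t,t)\lhd s_i$ for all $i$.

A \emph{realization} of $\xi\in T$ is a function $\theta$, from the summand containing $\xi$ to
$\Omega A$, that preserves $\lhd$ and traces. Define $s\Vdash V$ iff there are finitely many
elements $\xi_l\in s$ (possibly none, and possibly repeated), with realizations $\theta_l$, such
that $\bigwedge_l\theta_l(\xi_l)\leq V$.

Condition (L1) is immediate. For (L2), if $s\Vdash V$ then
$\tr{s}\leq\bigwedge_lf^*\theta_l(\xi_l)\leq f^*V$. On the other hand, Lemma~\ref{lem:LS} gives
$\xi\in T$ and a realization with $\theta(\xi)=V$. Then $\{\xi\}\Vdash V$ and
$\tr{\{\xi\}}=f^*V$.

For (L3), suppose $(t_1,\ldots,t_k)\lhd s$, and that $s\Vdash V$ by means of $\xi_l$ and
$\theta_l$. For each $l$ there are $\zeta_{il}\in t_i$ with
$(\zeta_{1l},\ldots,\zeta_{kl})\lhd\xi_l$. They lie in the same summand as $\xi_l$, so we can
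put $V_i=\bigwedge_l\theta_l(\zeta_{il})$. Then $t_i\Vdash V_i$. Moreover
$(V_1,\ldots,V_k)\lhd\theta_l(\xi_l)$ for each $l$, and hence $(V_1,\ldots,V_k)\lhd V$.
\end{proof}

We define $\Free X$ to be the subalgebra $\langle\eta\rangle$ of $K(S_X)$.

\begin{theorem}\label{thm:main}
For every locale $X$, $\Free X$ is the free iterative midpoint algebra over $X$. It is a convex
body, and $\eta\colon X\to\Free X$ is an embedding. Hence the forgetful functors to $\Loc$, from
iterative midpoint algebras and from convex bodies, both have $\Free$ as left adjoint.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:universal} with Theorem~\ref{thm:extension}. For the embedding, note that
$\Omega X$ is itself isomorphic to a small system, with $\tr{U}=U$ and with $\Gamma\lhd U$ iff
every entry of $\Gamma$ is below $U$. So each open of $X$ has the form
$\tr{s}=\eta^*[\frac12s]$.
\end{proof}

Finally we show that the description by valuations in Corollary~\ref{cor:powerdomain} cannot be
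extended to all locales.

\begin{proposition}\label{prop:noncompact}
Let $X$ be a compact Hausdorff space. Then $\Free X$ is compact iff $X$ is finite. In
particular, for infinite $X$ it is not the space of Radon probability measures with the weak
topology.
\end{proposition}
\begin{proof}
For finite $X$, the locale $\Free X$ is empty or a simplex. Suppose $X$ is infinite.

Consider the real arrays $y=(y_{ni})$, with $1\leq i\leq n<\infty$, for which
$\|y\|=\sup_n\sum_i|y_{ni}|^{1/2}$ is finite. They form a complete metric vector space under
$d(y,y')=\|y-y'\|$, and $\|\lambda y\|=|\lambda|^{1/2}\|y\|$. Let $v_{ni}$ have the single
non-zero entry $1/n$ in position $(n,i)$, so that $\|v_{ni}\|=n^{-1/2}$. Let $A$ be the closed
convex hull of $0$ and the $v_{ni}$. It is a Polish space, and by the Cauchy--Schwarz inequality
$\|y\|\leq1$ on $A$.

The series $M_ka_k=\sum_k2^{-k}a_k$ therefore converges uniformly on $A^\omega$. Unfolding is
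clear. Canonicity holds because $y_1-\sum_{k\leq N}2^{-k}a_k=2^{-N}y_{N+1}$ tends to $0$. Now
Polish spaces are countably presented as locales, and countably presented locales are
spatial~\cite{Heck15}. So countable products and equalizers of Polish spaces are the same in
$\Loc$ as in spaces, and $A$ is an iterative midpoint algebra in $\Loc$.

An infinite Hausdorff space has infinitely many pairwise disjoint non-empty opens, and we index
such a family as $O_{ni}$. Choose points $x_{ni}\in O_{ni}$, and continuous functions
$g_{ni}\colon X\to[0,1]$ that vanish outside $O_{ni}$ and have $g_{ni}(x_{ni})=1$. The series
$f=\sum_{n,i}g_{ni}v_{ni}$ converges uniformly, so it defines a map $X\to A$, and
$f(x_{ni})=v_{ni}$. Its extension $h\colon\Free X\to A$ takes the global point
$\sum_i\frac1n\eta(x_{ni})$ to $w_n=\sum_i\frac1nv_{ni}$. The $w_n$ are at distance 1 from one
another, so an open ball of radius $1/2$ contains at most one of them. The inverse images under
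$h$ of all such balls thus form a cover of $\Free X$ with no finite subcover.
\end{proof}

\section{Conclusions}

The interval is one value of a free functor defined on the whole of $\Loc$. On continuous dcpos
that functor is the probabilistic powerdomain of mass 1, which can therefore be specified from a
binary operation and an iteration law, with no reference to real numbers or valuations.

For simplices, Vickers suggested using barycentric subdivision and an expansion map treated like
his map from Cantor space. That route requires one to present the expansion map as a quotient,
and to show that its square is a surjection. In our proof the homomorphism is built inside
$K(S)$, and the expansion map $e$ is needed only to show that the generators generate. For this
ordinary surjectivity is enough.

Two questions remain. First, we used choice to construct $S_X$, and we do not know whether
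Theorem~\ref{thm:main} holds in every topos with a natural numbers object. By
Theorem~\ref{thm:extension}, it would suffice to find a constructive substitute for
Lemma~\ref{lem:LS}. Second, outside the continuous dcpos we have described $\Free X$ only as a
least subalgebra. It would be interesting to have an explicit presentation of its frame, even
when $X$ is Cantor space.

\end{document}
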